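\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\En}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}

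\title[Hypercontractivity and log-Sobolev inequalities on free products]
{Tensorization of hypercontractivity and sharp log-Sobolev inequalities on free products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $M$ be the reduced free product of tracial von Neumann algebras $M_i$, and
let $T$ be the free product of unital, completely positive, trace-preserving
maps $T_i$ on the factors. We prove that
$$
  \|T\|_{L_2\to L_3}\le1
  \qquad\text{if and only if}\qquad
  \|T_i\|_{L_2\to L_3}\le1\quad\text{for every }i.
$$
The algebras, the maps and the number of factors are arbitrary. It follows that
log-Sobolev inequalities pass to all free products of symmetric Markov
semigroups, with the constant multiplied by at most $\frac32\log2<1.04$. The
argument builds on the blockwise third-moment estimate that Xie and Zhang
introduced for cyclic groups.

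For free products of groups we obtain exact constants. The optimal constant in
the $L_3$ Sobolev inequality is that of the worst factor. For the word length on
any free product of cyclic groups, the optimal log-Sobolev constant is $3\log2$
if one of the factors is $\mathbb Z_3$, as for the modular group, and is $2$
otherwise. For the block length on a free product of finite groups of maximal
order $m\ge3$, it is
$$
  \frac{m\log(m-1)}{m-2}.
$$
\end{abstract}

\maketitle

\section{Introduction}

Probability spaces, commutative or not, can be combined in two standard ways.
One is the tensor product. For classical spaces, hypercontractivity passes from
the factors to the tensor product without loss \cite{Bonami1970,Gross1975}, and
this is what makes it a dimension-free tool. The other is Voiculescu's free
product \cite{VDN1992}. This paper is about whether hypercontractivity passes to
free products as well.

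Let $(M_i,\tau_i)_{i\in I}$ be von Neumann algebras with faithful normal tracial
states, and let $(M,\tau)$ be their reduced free product. Put
$M_i^\circ=\ker\tau_i$. A \emph{reduced product} of length $k$ is an element
\[
  m_1m_2\cdots m_k,\qquad m_j\in M_{i_j}^\circ,\quad i_j\ne i_{j+1},
\]
and a \emph{polynomial} is a linear combination of $1$ and reduced products. For
two reduced products, freeness gives
\begin{equation}\label{eq:freeness}
  \tau\bigl((m_1\cdots m_k)(n_l\cdots n_1)\bigr)
  =\begin{cases}\prod_{j=1}^k\tau(m_jn_j),&k=l,\\0,&k\ne l.\end{cases}
\end{equation}
By a \emph{Markov map} we mean a normal, unital, completely positive,
trace-preserving map. Given Markov maps $T_i$ on $M_i$, there is a unique Markov
map $T=*_iT_i$ on $M$ with
\[
  T(m_1\cdots m_k)=T_{i_1}(m_1)\cdots T_{i_k}(m_k)
\]
on reduced products \cite{BlanchardDykema2001}.

We write $\norm{x}_p=\tau(|x|^p)^{1/p}$, and for $x\ge0$ we put
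\[
  \Ent(x)=\tau(x\log x)-\tau(x)\log\tau(x).
\]
A \emph{symmetric Markov semigroup} is a weak$^*$ continuous semigroup $(P_t)$
of Markov maps that are self-adjoint on $L_2$. Its Dirichlet form is
\[
  \En(x)=\lim_{t\downarrow0}t^{-1}\tau\bigl(x^*(x-P_tx)\bigr)\in[0,\infty],
\]
and its \emph{log-Sobolev constant} is the least $c$ such that
\begin{equation}\label{eq:lsi}
  \Ent(x^2)\le c\,\En(x),\qquad x\in M,\ x\ge0.
\end{equation}
By Gross's theorem, in the noncommutative form of
\cite{OlkiewiczZegarlinski1999}, inequality \eqref{eq:lsi} is equivalent to
\begin{equation}\label{eq:gross}
  \norm{P_t}_{p\to q}\le1
  \qquad\text{whenever}\quad 1<p\le q<\infty,\quad
  t\ge\frac c4\log\frac{q-1}{p-1}.
\end{equation}

The classical tensorization argument freezes all variables but one, and this
step is not available for operators. Already for tensor products of matrix
algebras, the positive results concern special maps. Examples are King's theorem
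on semigroups of unital qubit channels \cite{King2014} and the approximate
tensorization of Dong, Gao, Ou, Yao and Zhou \cite{DGOYZ2026}.

For free products the subject begins with Biane \cite{Biane1997}, who treated
the free Ornstein--Uhlenbeck semigroup. Junge, Palazuelos, Parcet, Perrin and
Ricard \cite{JPPPR2015} extended his method to free products of spin systems,
and in particular of copies of $\ZZ_2$. For free groups, the optimal
$L_2\to L_q$ time was found for large even $q$ by Junge, Palazuelos, Parcet and
Perrin \cite{JPPP2017}, and for $q\ge4-\varepsilon_0$ by Ricard and Xu
\cite{RicardXu2016}. Xie and Zhang \cite{XieZhangFree2026} then proved the sharp
log-Sobolev inequality for all free products of copies of $\ZZ$ and $\ZZ_2$, and
Yao \cite{YaoFree2026,YaoGradings2026} gave other proofs for free groups. These
arguments all use the specific form of the factors. For general factors, the
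Khintchine inequalities of Ricard and Xu \cite{RicardXu2006} describe the norms
of polynomials of fixed length, but only up to constants. To our knowledge, no
lossless tensorization theorem for general free products was known for any pair
of exponents $p<q$.

\subsection{Hypercontractivity for free products of Markov maps}

Our main result is such a theorem for the exponents $2$ and $3$.

\begin{theorem}\label{thm:main}
Let $T_i$ be Markov maps on $(M_i,\tau_i)$, $i\in I$, and let $T=*_iT_i$. Then
$\norm{T}_{2\to3}\le1$ if and only if $\norm{T_i}_{2\to3}\le1$ for every
$i\in I$.
\end{theorem}

Thus the optimal $L_2\to L_3$ time of a free product of semigroups is the
supremum of the optimal times of its factors. Interpolation extends this to all
exponents, at a cost of less than four percent.

\begin{corollary}[Log-Sobolev inequalities]\label{cor:lsi}
Let $(P^i_t)$ be symmetric Markov semigroups on $(M_i,\tau_i)$ with log-Sobolev
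constants $c_i$. The log-Sobolev constant $c$ of $P_t=*_iP^i_t$ satisfies
\[
  \sup_ic_i\le c\le\frac{3\log2}{2}\,\sup_ic_i,
  \qquad \frac{3\log2}{2}=1.0397\ldots.
\]
\end{corollary}

\begin{remark}
We do not prove that $c=\sup_ic_i$ for arbitrary factors, nor that
Theorem~\ref{thm:main} holds with other exponents in place of $3$.
Theorem~\ref{thm:sharp} below proves both, for exponents $2<q\le3$, for free
products of cyclic and finite groups.
\end{remark}

The proof starts from the work of Xie and Zhang on finite cyclic groups
\cite{XieZhangCyclic2026}. Following Frank and Ivanisvili
\cite{FrankIvanisvili2026}, they majorize the entropy by a cubic polynomial.
They then bound the third moment by listing the resonances between frequency
blocks. For a real mean-zero function $u$ and the word-length Dirichlet form,
their estimate is
\begin{equation}\label{eq:XZ}
  \abs{\tau(u^3)}\le3S^2Q,\qquad S^2=\tau(u^2),\quad Q^2=\En(u)-S^2.
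\end{equation}
On free groups the right side becomes $3S^2Q+Q^3$, which they obtain from the
trace of the cube of a Hankel matrix \cite{XieZhangFree2026}.

In a general free product there is a second kind of resonance, in which three
letters from the same factor meet. The third moment of a self-adjoint polynomial
is
\begin{equation}\label{eq:tripod-intro}
  \tau(x^3)=\Tr(H^3)+\sum_i(\Tr\otimes\tau_i)(G_i^3),
\end{equation}
where $H$ is a scalar Hankel matrix and $G_i$ is a matrix with entries in
$M_i^\circ$. The hypothesis on $T_i$ controls the sum of $\Tr(H^3)$ and the
$i$-th term. These bounds cannot be added over $i$, because each of them uses up
the constant coefficient of $x$.

We get around this by running the Hankel computation backwards. Suppose that
there are two factors. The hypothesis on $T_1$ alone bounds the term with $i=1$
by an expression $3S^2Q+Q^3$, whatever the algebra $M_1$ may be. The matrix $H$
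has a zero diagonal block belonging to this factor, and inserting a suitable
rank-one matrix of norm $Q$ there increases $\Tr(H^3)$ by at least that amount.
This eliminates the first factor from \eqref{eq:tripod-intro}. One application
of the hypothesis on $T_2$ then finishes the proof.

\subsection{Sobolev inequalities for free products of groups}

Let $\Gamma$ be a discrete group with von Neumann algebra $L(\Gamma)$, and write
$x=\sum_g\wh x(g)\lambda_g$ and $\tau(x)=\wh x(e)$. By a \emph{length} we mean a
symmetric, conditionally negative function $\psi:\Gamma\to[0,\infty)$ with
$\psi(e)=0$. It defines a symmetric Markov semigroup, with
\[
  P_t\lambda_g=e^{-t\psi(g)}\lambda_g,\qquad
  \En(x)=\sum_g\psi(g)\abs{\wh x(g)}^2.
\]
If $\psi_i$ are lengths on groups $\Gamma_i$, the free product of their
semigroups corresponds to the length on $\Gamma=*_i\Gamma_i$ given on reduced
words by
\begin{equation}\label{eq:length}
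  \psi(g_1\cdots g_k)=\psi_{i_1}(g_1)+\dots+\psi_{i_k}(g_k).
\end{equation}
Here the third-moment estimate can be sharpened. It applies to the Sobolev
inequality
\begin{equation}\label{eq:sobolev}
  \norm{x}_3^2\le\norm{x}_2^2+\gamma\,\En(x),\qquad x\in L(\Gamma).
\end{equation}

\begin{theorem}\label{thm:sobolev}
If every $(\Gamma_i,\psi_i)$ satisfies \eqref{eq:sobolev} with the constant
$\gamma$, then so does the free product $*_i\Gamma_i$ with the length
\eqref{eq:length}.
\end{theorem}

This has no analogue for direct products. With the word length,
\eqref{eq:sobolev} holds on $\ZZ$, but by scaling it fails on $\ZZ^4$ for every
$\gamma$.

\subsection{Sharp log-Sobolev inequalities for cyclic and finite factors}

Suppose that the least value of $\psi$ off the identity is $1$. If three
elements of length $1$ have product $e$, then the log-Sobolev constant is larger
than $2$ \cite{JPPP2017}. Xie and Zhang point out at the end of
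\cite{XieZhangFree2026} that such $3$-loops put a group beyond their criterion.
A basic example is the modular group $\mathrm{PSL}_2(\ZZ)=\ZZ_2*\ZZ_3$. Our last
result covers it, along with all other free products of cyclic groups.

\begin{theorem}[Sharp constants]\label{thm:sharp}
Let $\Gamma=*_i\Gamma_i$ carry the length \eqref{eq:length}, where each factor
is one of the following:
\begin{enumerate}
\item[(a)] $\ZZ$ or $\ZZ_n$ with $n\ge4$, with the word length;
\item[(b)] a nontrivial finite group, with $\psi_i(g)=1$ for all $g\ne e$.
\end{enumerate}
Assume that the factors of type \textup{(b)} have a largest order $m$, and put
$m=2$ if there are none. Then
\begin{equation}\label{eq:sharp-lsi}
  \Ent(x^2)\le\frac{m\log(m-1)}{m-2}\,\En(x),\qquad x\in L(\Gamma),\ x\ge0,
\end{equation}
and the constant is optimal. Moreover, for $2<q\le3$, one has
$\norm{P_t}_{2\to q}\le1$ if and only if
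\begin{equation}\label{eq:sharp-time}
  e^{2t}\ge\frac{(m-1)^{1-1/q}-(m-1)^{1/q-1}}{(m-1)^{1/q}-(m-1)^{-1/q}}.
\end{equation}
For $m=2$, the two fractions are to be read as $2$ and $q-1$.
\end{theorem}

The word lengths on $\ZZ_2$ and $\ZZ_3$ are of type (b). Hence a free product of
cyclic groups has log-Sobolev constant $3\log2$ if $\ZZ_3$ is among its factors,
and $2$ otherwise. For a single factor of type (a), the theorem is due to
Weissler \cite{Weissler1980}, Yao \cite{YaoCyclic2026}, and Xie and Zhang
\cite{XieZhangCyclic2026}. For a single factor of type (b), the constants are
those of a biased two-point space
\cite{DiaconisSaloffCoste1996,Oleszkiewicz2003}.

When $m\ge3$, inequality \eqref{eq:sharp-lsi} has nonconstant extremizers, which
take two values. We therefore use a cubic majorant that touches the entropy
integrand at two points. This is done in Section~\ref{sec:cubic}.
Sections~\ref{sec:tripod}--\ref{sec:groups} contain the third-moment estimates,
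and Section~\ref{sec:proofs} completes the proofs.

\section{The cubic reduction}\label{sec:cubic}

We begin with a standard reduction to positive elements; compare
\cite{Audenaert2009}.

\begin{lemma}\label{lem:positive}
Let $T$ be a Markov map on $(M,\tau)$ and let $q\ge2$. If
$\norm{Tz}_q\le\norm{z}_2$ for all positive $z\in M$, then
$\norm{T}_{2\to q}\le1$.
\end{lemma}

\begin{proof}
For $z\in M$, apply $T$ to the entries of the positive matrix
$\bigl(\begin{smallmatrix}|z^*|&z\\z^*&|z|\end{smallmatrix}\bigr)$. The result
is positive, so $Tz=(T|z^*|)^{1/2}w\,(T|z|)^{1/2}$ for a contraction $w\in M$.
By H\"older's inequality,
$\norm{Tz}_q^2\le\norm{T|z^*|}_q\norm{T|z|}_q\le\norm{z}_2^2$.
\end{proof}

If $u$ is self-adjoint with $\tau(u)=0$, then
$\tau((a+u)^3)=a^3+3a\norm{u}_2^2+\tau(u^3)$. The next lemma shows that the
expression $3S^2Q+Q^3$ of \cite{XieZhangFree2026} is exactly what remains of a
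Hilbertian bound on this cubic after $a$ is eliminated. Here and below,
$\norm{A}_2$ is the Hilbert--Schmidt norm of a scalar matrix $A$, and we often
use
\begin{equation}\label{eq:HS}
  \abs{\Tr(ABC)}\le\norm{A}_2\norm{B}_2\norm{C}_2.
\end{equation}

\begin{lemma}\label{lem:scalar}
Let $S,\nu\ge0$ and $\mu\in\RR$. The following are equivalent:
\begin{enumerate}
\item[(i)] $a^3+3aS^2+\mu\le(a^2+\nu)^{3/2}$ for all $a\in\RR$;
\item[(ii)] $\nu=2S^2+Q^2$ for some $Q\ge0$, and $\mu\le3S^2Q+Q^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (ii), and let
$A=\bigl(\begin{smallmatrix}a&S\\S&Q\end{smallmatrix}\bigr)$. Then
\[
  \Tr(A^3)=a^3+3aS^2+3S^2Q+Q^3,\qquad \norm{A}_2^2=a^2+\nu,
\]
so (i) follows from \eqref{eq:HS}. Now assume (i). Letting $a\to\infty$ gives
$\nu\ge2S^2$, which defines $Q$. For $d>Q$ take $a=S^2/d$. Then
$a^2+\nu\le(a+d)^2$, and hence
\[
  \mu\le(a+d)^3-a^3-3aS^2=3S^2d+d^3.
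\]
Let $d\downarrow Q$.
\end{proof}

These two lemmas are all that Theorem~\ref{thm:main} needs from this section.
The remaining statements are used for groups.

\begin{lemma}\label{lem:equivalence}
Let $\psi$ be a length on $\Gamma$ and let $\gamma>0$. The following are
equivalent:
\begin{enumerate}
\item[(i)] the Sobolev inequality \eqref{eq:sobolev} holds;
\item[(ii)] $\tau(x^3)\le\bigl(\norm{x}_2^2+\gamma\En(x)\bigr)^{3/2}$ for all
self-adjoint $x\in\CC\Gamma$;
\item[(iii)] for all self-adjoint $u\in\CC\Gamma$ with $\tau(u)=0$, one has
$\gamma\En(u)\ge\norm{u}_2^2$ and
\begin{equation}\label{eq:SQ}
  \abs{\tau(u^3)}\le3S^2Q+Q^3,\qquad
  S=\norm{u}_2,\quad Q=\bigl(\gamma\En(u)-S^2\bigr)^{1/2}.
\end{equation}
\end{enumerate}
In that case \textup{(iii)} holds for all self-adjoint $u\in L(\Gamma)$ with
$\tau(u)=0$ and $\En(u)<\infty$.
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Apply Lemma~\ref{lem:scalar} with
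$\nu=S^2+\gamma\En(u)$ and $\mu=\pm\tau(u^3)$. This shows that (ii) and (iii)
are equivalent, and that (i) implies the last assertion.

Assume (ii), and let $x\in L(\Gamma)$ be positive. For a finite symmetric set
$F\subset\Gamma$, the element $y_F=\sum_{g\in F}\abs{\wh x(g)}\lambda_g$ is
self-adjoint. Therefore
\[
  \norm{x}_3^3\le\sum_{ghk=e}\abs{\wh x(g)\wh x(h)\wh x(k)}
  =\sup_F\tau(y_F^3)\le\bigl(\norm{x}_2^2+\gamma\En(x)\bigr)^{3/2}.
\]
For general $x$, apply this to whichever of $|x|$ and $|x^*|$ has the smaller
energy, and use $\En(|x|)+\En(|x^*|)\le2\En(x)$. To check the last inequality,
let $X=\bigl(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\bigr)$, so that
$|X|=\operatorname{diag}(|x^*|,|x|)$. With $P_t$ acting entrywise, complete
positivity gives
\[
  \langle|X|,P_t|X|\rangle-\langle X,P_tX\rangle
  =4\langle X_+,P_tX_-\rangle\ge0.\qedhere
\]
\end{proof}

The following is the classical majorant behind two-point Gauss quadrature. The
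majorant of \cite{FrankIvanisvili2026} is the limiting case $t_1=t_2=1$.

\begin{lemma}[Cubic majorant]\label{lem:majorant}
Let $\varphi(t)=2t^2\log t$, or let $\varphi(t)=t^q$ with $2<q\le3$. For any
$0<t_1<t_2$ there is a polynomial $\Pi$ of degree at most $3$ such that
$\varphi\le\Pi$ on $(0,\infty)$, with equality at $t_1$ and $t_2$.
\end{lemma}

\begin{proof}
Let $\Pi$ match $\varphi$ and $\varphi'$ at $t_1$ and $t_2$. By the error
formula for Hermite interpolation, for each $t>0$ there is $s>0$ with
\[
  \varphi(t)-\Pi(t)=\frac{\varphi^{(4)}(s)}{24}(t-t_1)^2(t-t_2)^2.
\]
In both cases $\varphi^{(4)}\le0$.
\end{proof}

For $b\ge0$ and $2<q\le3$, define
\[
  \ell(b)=b\coth b,\qquad
  \sigma_q(b)=\frac{\sinh(2b-2b/q)}{\sinh(2b/q)},\qquad
  \gamma_b=1+4\sinh^2\frac b3=\frac{\cosh b}{\cosh(b/3)},
\]
with $\ell(0)=1$ and $\sigma_q(0)=q-1$. Let $f$ be a real function on a
two-point probability space whose masses have ratio $e^{2b}$. Its third central
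moment is $\pm2\sinh(b)\Var(f)^{3/2}$, and
\begin{equation}\label{eq:two-point}
  \Ent(f^2)\le2\ell(b)\Var(f),\qquad
  \norm{f}_q^2\le(\mathbb Ef)^2+\sigma_q(b)\Var(f).
\end{equation}
Both constants are optimal. The first inequality is in
\cite[Appendix]{DiaconisSaloffCoste1996}. The second is due to Lata{\l}a and
Oleszkiewicz; see \cite{Oleszkiewicz2003}.

\begin{lemma}\label{lem:monotone}
On $[0,\infty)$, the functions $\ell(b)$ and $\sigma_q(b)$ are nondecreasing,
while $\ell(b)/\gamma_b$ and $(\log\sigma_q(b))/\gamma_b$ are nonincreasing.
\end{lemma}

\begin{proof}
For $\ell$ this follows from $\sinh2b\ge2b$. With $b=3s$,
\[
  \frac{\ell(b)}{\gamma_b}=\frac{3s\cosh s}{\sinh3s}
  =\frac{s}{\sinh s}\cdot\frac{3}{4\cosh s-1/\cosh s},
\]
and both factors decrease. Next, with $\delta=1-2/q$,
\[
  \log\sigma_q(b)
  =\int_{-\delta}^{\delta}\frac{\ell((1+\varepsilon)b)}{1+\varepsilon}\,d\varepsilon
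  =2\ell(b)\int_0^\delta
   \left(1-\frac{\sinh^2\varepsilon b}{\sinh^2b}\right)^{-1}d\varepsilon.
\]
The first integral is nondecreasing in $b$. The second is nonincreasing, because
the logarithmic derivative of $\sinh(\varepsilon b)/\sinh b$ equals
$(\ell(\varepsilon b)-\ell(b))/b\le0$. This proves both claims about $\sigma_q$.
\end{proof}

\begin{proposition}\label{prop:skewness}
Let $x\in M$ be positive, and put $a=\tau(x)$, $u=x-a$ and $S=\norm{u}_2$. If
$\abs{\tau(u^3)}\le2S^3\sinh b$ for some $b\ge0$, then
\[
  \Ent(x^2)\le2\ell(b)S^2,\qquad
  \norm{x}_q^2\le a^2+\sigma_q(b)S^2\quad(2<q\le3).
\]
\end{proposition}

\begin{proof}
We may assume $S>0$. Adding a small constant to $x$ does not change $u$, so we
may also assume that $x$ is invertible. Let $J$ be the compression of left
multiplication by $x$ to the span of $1$ and $x$ in $L_2$. This is a positive
definite operator on a two-dimensional space, and $J1=x$. Hence
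\[
  \langle1,J^k1\rangle=\tau(x^k),\qquad 0\le k\le3.
\]
The spectral measure of $J$ at the cyclic vector $1$ is therefore the law of a
random variable $f$ with two values $0<t_1<t_2$ and the same first three moments
as $x$. With $\varphi$ and $\Pi$ as in Lemma~\ref{lem:majorant},
\[
  \tau(\varphi(x))\le\tau(\Pi(x))=\mathbb E\,\Pi(f)=\mathbb E\,\varphi(f).
\]
Thus $\Ent(x^2)\le\Ent(f^2)$ and $\norm{x}_q\le\norm{f}_q$. By the hypothesis on
the third moment, the masses of $t_1$ and $t_2$ have ratio $e^{\pm2b'}$ with
$0\le b'\le b$. Now apply \eqref{eq:two-point} and Lemma~\ref{lem:monotone}.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\psi$ be a length on $\Gamma$ with $\psi(g)\ge1$ for $g\ne e$. Suppose that
\eqref{eq:sobolev} holds with $\gamma=\gamma_\beta$ for some $\beta\ge0$. Then
\[
  \Ent(x^2)\le2\ell(\beta)\En(x),\qquad x\in L(\Gamma),\ x\ge0,
\]
and $\norm{P_t}_{2\to q}\le1$ whenever $2<q\le3$ and
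$e^{2t}\ge\sigma_q(\beta)$.
\end{proposition}

\begin{proof}
Let $x\ge0$, and define $a,u,S$ as in Proposition~\ref{prop:skewness}. We may
assume $S>0$ and $\En(x)<\infty$. Since $\En(x)\ge S^2$, there is $b\ge\beta$
with
\[
  \gamma_\beta\,\En(x)=\gamma_b\,S^2.
\]
In \eqref{eq:SQ} we then have $Q=2S\sinh(b/3)$, so the triple-angle formula
gives
\[
  \abs{\tau(u^3)}\le3S^2Q+Q^3=2S^3\sinh b.
\]
By Proposition~\ref{prop:skewness} and Lemma~\ref{lem:monotone},
\[
  \Ent(x^2)\le2\ell(b)S^2
  =2\,\frac{\ell(b)}{\gamma_b}\,\gamma_\beta\,\En(x)\le2\ell(\beta)\En(x).
\]

For the second claim, let $x=P_tz$ with $z\ge0$. Then $\En(x)<\infty$, and we
may again assume $S>0$. Jensen's inequality and Lemma~\ref{lem:monotone} give
\[
  \norm{z}_2^2=a^2+\sum_{g\ne e}e^{2t\psi(g)}\abs{\wh x(g)}^2
  \ge a^2+S^2e^{2t\gamma_b/\gamma_\beta}\ge a^2+\sigma_q(b)S^2.
\]
The right side is at least $\norm{x}_q^2$ by Proposition~\ref{prop:skewness},
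and Lemma~\ref{lem:positive} applies.
\end{proof}

\section{The third moment in a free product}\label{sec:tripod}

An \emph{alphabet} is a family of finite sets $B_i\subset M_i^\circ$, all but
finitely many of them empty, such that each $B_i$ is orthonormal in $L_2$ and
closed under adjoints. A \emph{word} is a reduced product of letters from the
alphabet, or the empty word $\emptyset=1$. By \eqref{eq:freeness}, the set $\W$
of words is orthonormal. Let $\W_i$ be the set of words whose last letter lies
in $B_i$. We assume $0\notin I$ and put $\W_0=\{\emptyset\}$.

Any finite family of polynomials lies in the span of the words of some alphabet.
Indeed, take self-adjoint orthonormal bases for the spans of the real and
imaginary parts of the elements of $M_i^\circ$ that occur.

Let $x=\sum_{w\in\W}\wh x(w)w$ be a self-adjoint polynomial. We attach to it
matrices with finitely many nonzero entries. For $v,w\in\W$, put
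\[
  H(v,w)=\begin{cases}
    0,&v,w\in\W_i\text{ for some }i\in I,\\
    \wh x(vw^*),&\text{otherwise}.
  \end{cases}
\]
For $i\in I$ and $v,w\in\W\setminus\W_i$, put
\[
  G_i(v,w)=\sum_{\xi\in B_i}\wh x(v\xi w^*)\,\xi\in M_i^\circ.
\]
So $H$ cuts each word between two letters or at an end, while $G_i$ cuts it at a
letter from $B_i$. Matrices of these two kinds also appear in the Khintchine
inequalities of \cite{RicardXu2006}. Since $\wh x(w^*)=\overline{\wh x(w)}$,
both $H$ and $G_i$ are self-adjoint. Their coefficients are related by
\begin{equation}\label{eq:HG}
  \wh x(v\xi w^*)=H(v\xi,w),\qquad v,w\notin\W_i,\quad \xi\in B_i.
\end{equation}

\begin{lemma}[Cubic resonances]\label{lem:tripod}
Let $\mu_i=(\Tr\otimes\tau_i)(G_i^3)$. Then
\[
  \tau(x^3)=\Tr(H^3)+\sum_{i\in I}\mu_i.
\]
\end{lemma}

\begin{proof}
For $\xi,\eta\in B_i$ write $\xi\eta=(\xi\eta)^\circ+\tau(\xi\eta)$. The scalar
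term is $1$ if $\eta=\xi^*$ and is $0$ otherwise. Using this repeatedly at the
junction of two words $f_1$ and $f_2$, we get
\[
  f_1f_2=\sum vr^*+\sum v\,(\xi\eta)^\circ\,r^*.
\]
The first sum runs over the ways of writing $f_1=vw^*$ and $f_2=wr^*$ as
concatenations such that $vr^*$ is again a word. The second runs over the
concatenations $f_1=v\xi w^*$ and $f_2=w\eta r^*$ with $\xi,\eta$ in the same
set $B_i$.

Let $f_3$ be a third word, and apply \eqref{eq:freeness}. The trace
$\tau(vr^*f_3)$ equals $1$ if $f_3=rv^*$ and vanishes otherwise. The trace
$\tau(v(\xi\eta)^\circ r^*f_3)$ equals $\tau_i(\xi\eta\zeta)$ if
$f_3=r\zeta v^*$ with $\zeta\in B_i$, and vanishes otherwise. Multiplying by
$\wh x(f_1)\wh x(f_2)\wh x(f_3)$ and summing, we obtain
\[
  \tau(x^3)=\sum_{v,w,r}H(v,w)H(w,r)H(r,v)
  +\sum_i\sum_{v,w,r\notin\W_i}\tau_i\bigl(G_i(v,w)G_i(w,r)G_i(r,v)\bigr).
  \qedhere
\]
\end{proof}

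Let $A$ be a Hermitian scalar matrix indexed by $\W\setminus\W_i$, with finitely
many nonzero entries. As the entries of $G_i$ have trace zero,
\begin{equation}\label{eq:expand}
  (\Tr\otimes\tau_i)\bigl((A+G_i)^3\bigr)=\Tr(A^3)+3\Tr(AR_i)+\mu_i,
\end{equation}
where $R_i=(\id\otimes\tau_i)(G_i^2)$. By \eqref{eq:HG} and the orthonormality
of $B_i$,
\begin{equation}\label{eq:R}
  R_i(v,w)=\sum_{r\notin\W_i}\sum_{\xi\in B_i}
    \overline{\wh x(r\xi v^*)}\,\wh x(r\xi w^*)
  =\sum_{r'\in\W_i}H(v,r')H(r',w).
\end{equation}

\section{The third-moment estimate for two arbitrary factors}\label{sec:two}

In this section $I=\{1,2\}$. We assume that $M_1\ne\CC$ and that $B_1$ is
nonempty. Let $x$ be a self-adjoint polynomial and let $a=\tau(x)$. Relative to
the partition $\W=\W_0\cup\W_1\cup\W_2$,
\[
  H=\begin{pmatrix}a&p_1^*&p_2^*\\p_1&0&K\\p_2&K^*&0\end{pmatrix},
\]
where $p_1$ and $p_2$ are column vectors. With $S_i=\norm{p_i}$, we have
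\begin{equation}\label{eq:H3}
  \Tr(H^3)=a^3+3a(S_1^2+S_2^2)+6\operatorname{Re}(p_1^*Kp_2).
\end{equation}

\begin{proposition}[Two-factor third-moment estimate]\label{prop:two}
Let $\nu_1,\nu_2\ge0$. Suppose that, for $i=1,2$ and every matrix $A$ as in
\eqref{eq:expand},
\begin{equation}\label{eq:factor}
  (\Tr\otimes\tau_i)\bigl((A+G_i)^3\bigr)\le\bigl(\norm{A}_2^2+\nu_i\bigr)^{3/2}.
\end{equation}
Then
\[
  \tau(x^3)\le(a^2+\nu_1+\nu_2)^{3/2}.
\]
\end{proposition}

\begin{proof}
First let $i=1$, and let $A$ have the single entry $s\in\RR$ in position
$(\emptyset,\emptyset)$. By \eqref{eq:R}, $R_1(\emptyset,\emptyset)=S_1^2$. So
\eqref{eq:expand} and \eqref{eq:factor} give
\[
  s^3+3sS_1^2+\mu_1\le(s^2+\nu_1)^{3/2},\qquad s\in\RR.
\]
By Lemma~\ref{lem:scalar}, there is $Q\ge0$ with
\begin{equation}\label{eq:first-factor}
  \nu_1=2S_1^2+Q^2,\qquad \mu_1\le3S_1^2Q+Q^3.
\end{equation}

Now let $i=2$. Choose a finitely supported unit vector $\phi\in\ell_2(\W_1)$
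with $p_1=S_1\phi$. On $\W_0\cup\W_1$, put
\[
  A=\begin{pmatrix}a&p_1^*\\p_1&Q\phi\phi^*\end{pmatrix}.
\]
Then
\[
  \norm{A}_2^2=a^2+2S_1^2+Q^2=a^2+\nu_1,\qquad
  \Tr(A^3)=a^3+3aS_1^2+3S_1^2Q+Q^3.
\]
By \eqref{eq:R},
\[
  R_2=\begin{pmatrix}S_2^2&p_2^*K^*\\Kp_2&KK^*\end{pmatrix},
  \qquad
  \Tr(AR_2)=aS_2^2+2\operatorname{Re}(p_1^*Kp_2)+Q\norm{K^*\phi}^2.
\]
Insert these values in \eqref{eq:expand} and compare with \eqref{eq:H3}. Using
\eqref{eq:first-factor} and Lemma~\ref{lem:tripod}, we find
\begin{align*}
  (\Tr\otimes\tau_2)\bigl((A+G_2)^3\bigr)
  &=\Tr(H^3)+\bigl(3S_1^2Q+Q^3\bigr)+\mu_2+3Q\norm{K^*\phi}^2\\
  &\ge\Tr(H^3)+\mu_1+\mu_2=\tau(x^3).
\end{align*}
By \eqref{eq:factor}, the left side is at most $(a^2+\nu_1+\nu_2)^{3/2}$.
\end{proof}

Condition \eqref{eq:factor} involves matrices over $M_i$, whereas the hypothesis
of Theorem~\ref{thm:main} does not. For third moments, the passage to matrices
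is automatic.

\begin{lemma}\label{lem:amplify}
Suppose that $\norm{T_i}_{2\to3}\le1$. Let $Z$ be a finite square matrix over
$M_i$, and let $X$ be the matrix with entries $T_i(Z(v,w))$. Then
\[
  \abs{(\Tr\otimes\tau_i)(X^3)}\le\Bigl(\sum_{v,w}\norm{Z(v,w)}_2^2\Bigr)^{3/2}.
\]
\end{lemma}

\begin{proof}
Put $N(v,w)=\norm{Z(v,w)}_2$, so that $\norm{X(v,w)}_3\le N(v,w)$. By H\"older's
inequality,
\[
  \abs{\tau_i\bigl(X(v,w)X(w,r)X(r,v)\bigr)}\le N(v,w)N(w,r)N(r,v).
\]
The sum of the right sides is $\Tr(N^3)\le\norm{N}_2^3$.
\end{proof}

\section{The third-moment estimate for groups}\label{sec:groups}

Let $M_i=L(\Gamma_i)$, and let $\En_i$ be the Dirichlet form of $\psi_i$. We
take group elements as letters. The matrix $G_i$ can then be replaced by a
single element of $\CC\Gamma_i$, and all the diagonal blocks of $H$ can be
filled at once.

\begin{proposition}[Third-moment estimate for groups]\label{prop:groups}
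Suppose that every $(\Gamma_i,\psi_i)$ satisfies \eqref{eq:sobolev} with the
constant $\gamma$, and let $\Gamma=*_i\Gamma_i$. For every self-adjoint
$x\in\CC\Gamma$,
\[
  \tau(x^3)\le\bigl(\norm{x}_2^2+\gamma\En(x)\bigr)^{3/2}.
\]
\end{proposition}

\begin{proof}
Write $G_i=\sum_gC_g\otimes\lambda_g$, where $g$ runs over a finite symmetric
subset of $\Gamma_i\setminus\{e\}$ and $C_g(v,w)=\wh x(vgw^{-1})$. Since
$C_{g^{-1}}=C_g^*$, the element
\[
  u_i=\sum_g\norm{C_g}_2\,\lambda_g\in\CC\Gamma_i
\]
is self-adjoint, and it has trace zero. Put $S_i=\norm{u_i}_2$ and
$Q_i=(\gamma\En_i(u_i)-S_i^2)^{1/2}$. By \eqref{eq:HS} and
Lemma~\ref{lem:equivalence},
\begin{equation}\label{eq:mu-group}
  \mu_i=\sum_{ghk=e}\Tr(C_gC_hC_k)\le\tau_i(u_i^3)\le3S_i^2Q_i+Q_i^3.
\end{equation}

For $i,j\in I\cup\{0\}$, let $N(i,j)$ be the Hilbert--Schmidt norm of the block
of $H$ indexed by $\W_i\times\W_j$. The matrix $N$ is symmetric, and
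\eqref{eq:HS} gives $\Tr(H^3)\le\Tr(N^3)$. For $i\in I$ we have $N(i,i)=0$, and
\eqref{eq:HG} shows that
\[
  \sum_jN(i,j)^2=\sum_g\norm{C_g}_2^2=S_i^2.
\]
Let $D$ be the diagonal matrix with $D(0,0)=0$ and $D(i,i)=Q_i$ for $i\in I$.
Then $\Tr(ND^2)=0$, and therefore
\[
  \Tr\bigl((N+D)^3\bigr)=\Tr(N^3)+\sum_{i\in I}\bigl(3S_i^2Q_i+Q_i^3\bigr).
\]
Together with Lemma~\ref{lem:tripod} and \eqref{eq:mu-group}, this yields
\[
  \tau(x^3)\le\Tr\bigl((N+D)^3\bigr)\le\norm{N+D}_2^3.
\]

To compute the last norm, let $x_k$ be the part of $x$ supported on words with
$k$ letters. Such a word occurs $k+1$ times in $H$, and once for each of its
letters in the matrices $G_i$. Hence
\[
  \norm{N}_2^2=\sum_{k\ge0}(k+1)\norm{x_k}_2^2,\qquad
  \sum_iS_i^2=\sum_{k\ge0}k\norm{x_k}_2^2,\qquad
  \sum_i\En_i(u_i)=\En(x).
\]
It follows that
$\norm{N+D}_2^2=\norm{N}_2^2+\sum_iQ_i^2=\norm{x}_2^2+\gamma\En(x)$.
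\end{proof}

\section{Proofs of the hypercontractive and log-Sobolev inequalities}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is necessary because $T$ restricts to $T_i$ on $M_i$. For
sufficiency it is enough to treat $I=\{1,2\}$ with $M_1\ne\CC$. Indeed, free
products of algebras and of maps are associative, which gives the case of finite
$I$. In general, every polynomial involves finitely many factors, and
polynomials are dense in $L_2$.

We first note that
\begin{equation}\label{eq:gap}
  \norm{T_iu}_2^2\le\tfrac12\norm{u}_2^2,\qquad u\in M_i^\circ.
\end{equation}
For self-adjoint $u$, compare the coefficients of $\varepsilon^2$ in
\[
  \tau\bigl((1+\varepsilon T_iu)^3\bigr)
  \le\bigl(1+\varepsilon^2\norm{u}_2^2\bigr)^{3/2}.
\]
For general $u$, add the inequalities for its real and imaginary parts.

Let $z$ be a self-adjoint polynomial and let $x=Tz$. Write
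$z=a+\sum_{k\ge1}z_k$, where $z_k$ is a sum of reduced products of length $k$.
By \eqref{eq:freeness}, the span of these products is the orthogonal sum of the
two alternating tensor products
$M_{i_1}^\circ\otimes\dots\otimes M_{i_k}^\circ$, each with its Hilbert tensor
norm. For $1\le j\le k$, let $z_{k,j}$ be obtained from $z_k$ by applying
$T_{i_l}$ in every position $l\ne j$. By \eqref{eq:gap},
\[
  \norm{z_{k,j}}_2^2\le2^{1-k}\norm{z_k}_2^2.
\]

Choose an alphabet, with $B_1$ nonempty, such that $x$ and all the $z_{k,j}$ lie
in the span of its words. Form the matrices $G_i$ of $x$. For words
$v,w\notin\W_i$ of lengths $j-1$ and $k-j$, put
\[
  Y_i(v,w)=\sum_{\xi\in B_i}\wh{z_{k,j}}(v\xi w^*)\,\xi\in M_i^\circ.
\]
This element is obtained by pairing the tensor $z_{k,j}$ with the letters of $v$
and $w^*$ in all positions except the $j$-th. That pairing commutes with the
action of $T_i$ in position $j$. Hence
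\[
  T_i\bigl(Y_i(v,w)\bigr)=G_i(v,w).
\]
Let $\nu_i=\sum_{v,w}\norm{Y_i(v,w)}_2^2$. The map $T_i$ is unital, and the
entries of $Y_i$ are orthogonal to the scalars. Thus Lemma~\ref{lem:amplify},
applied to $Z=A+Y_i$, gives \eqref{eq:factor}.

A word of length $k$ with a marked position $j$ can be written as $v\xi w^*$,
with $\xi$ the marked letter, in exactly one way. Since $k\le2^{k-1}$,
\[
  \nu_1+\nu_2=\sum_{k\ge1}\sum_{j=1}^k\norm{z_{k,j}}_2^2
  \le\sum_{k\ge1}k\,2^{1-k}\norm{z_k}_2^2\le\norm{z}_2^2-a^2.
\]
Proposition~\ref{prop:two} now gives
\[
  \tau\bigl((Tz)^3\bigr)\le\norm{z}_2^3.
\]
By Kaplansky's density theorem, every self-adjoint $z\in M$ is the $L_2$-limit
of a bounded sequence of self-adjoint polynomials. So the inequality holds for
all such $z$. For $z\ge0$ it says that $\norm{Tz}_3\le\norm{z}_2$, and
Lemma~\ref{lem:positive} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lsi}]
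The lower bound follows by restriction to the factors. For the upper bound,
assume $c_*=\sup_ic_i<\infty$ and put $t_0=\frac14c_*\log2$. By \eqref{eq:gross}
and Theorem~\ref{thm:main}, $\norm{P_{t_0}}_{2\to3}\le1$.

We recover a log-Sobolev inequality from this single time by the usual
interpolation argument; compare \cite[Section~3]{DiaconisSaloffCoste1996}.
Define $P_s$ on $L_2$ for $\operatorname{Re}s\ge0$ by the spectral theorem. It
is unitary when $\operatorname{Re}s=0$, and it is a contraction from $L_2$ to
$L_3$ when $\operatorname{Re}s=t_0$. By Stein's interpolation theorem,
\[
  \norm{P_{\theta t_0}}_{2\to q}\le1,\qquad
  \frac1q=\frac12-\frac\theta6,\quad 0<\theta<1.
\]
Let $x\in M$ be positive with $\norm{x}_2=1$, and let $1/q'=1/2+\theta/6$. Then,
as $\theta\downarrow0$,
\[
  1-\theta t_0\En(x)\le\tau(x\,P_{\theta t_0}x)\le\norm{x}_{q'}
  =1-\frac\theta6\Ent(x^2)+o(\theta).
\]
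Hence $\Ent(x^2)\le6t_0\En(x)$, and $6t_0=\frac32c_*\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
Proposition~\ref{prop:groups} is condition (ii) of Lemma~\ref{lem:equivalence}
for the free product.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $\beta=\frac12\log(m-1)$. The constant in \eqref{eq:sharp-lsi} is
$2\ell(\beta)$, and the right side of \eqref{eq:sharp-time} is
$\sigma_q(\beta)$. We check condition (iii) of Lemma~\ref{lem:equivalence}, with
$\gamma=\gamma_\beta$, for each factor. That condition remains true when
$\gamma$ is increased.

For a factor of type (a), identify its group algebra with the trigonometric
polynomials on the dual group. Xie and Zhang
\cite[Sections~3--5]{XieZhangCyclic2026} proved \eqref{eq:XZ} for every real
mean-zero function on $\ZZ_n$, $n\ge4$, and for every real mean-zero
trigonometric polynomial on the circle. This gives (iii) with
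$\gamma=1\le\gamma_\beta$.

Consider a factor of type (b) and of order $n\le m$. Write $r=\sqrt{n-1}=e^b$,
so that $0\le b\le\beta$. Let $u$ be self-adjoint with $\tau(u)=0$ and
$\norm{u}_2=1$. Then $\En(u)=1$ and
$\norm{u}_\infty\le\sum_{g\ne e}\abs{\wh u(g)}\le r$. Therefore
\[
  0\le\tau\bigl((u+r^{-1})^2(r-u)\bigr)=r-r^{-1}-\tau(u^3),
\]
which is Wilkins's bound on skewness \cite{Wilkins1944}. Applying it to $\pm u$,
we get
\[
  \abs{\tau(u^3)}\le2\sinh b=3Q+Q^3,\qquad
  Q=2\sinh(b/3)=(\gamma_b-1)^{1/2}.
\]
This is (iii) with $\gamma=\gamma_b\le\gamma_\beta$.

By Theorem~\ref{thm:sobolev}, $\Gamma$ satisfies \eqref{eq:sobolev} with
$\gamma=\gamma_\beta$. Also $\psi\ge1$ off the identity.
Proposition~\ref{prop:criterion} gives \eqref{eq:sharp-lsi} and the sufficiency
of \eqref{eq:sharp-time}.

We turn to optimality. If $m\ge3$, choose a factor $\Gamma_i$ of type (b) and
order $m$. The element $m^{-1}\sum_{g\in\Gamma_i}\lambda_g$ is a projection of
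trace $1/m$. Together with $1$, it spans the functions on a two-point space
whose masses have ratio $e^{2\beta}$. On this span, $\En$ is the variance and
$P_tf=\tau(f)+e^{-t}(f-\tau(f))$. Both claims follow from the optimality of
\eqref{eq:two-point}.

If $m=2$, choose $g$ with $\psi(g)=1$ and let
$x=1+\varepsilon(\lambda_g+\lambda_g^*)$. Expanding to second order in
$\varepsilon$ shows that the log-Sobolev constant is at least $2$, and that
$\norm{P_t}_{2\to q}\le1$ forces $e^{2t}\ge q-1$.
\end{proof}

\end{document}
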